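\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\step}[1]{\xrightarrow{\ \mathrm{(#1)}\ }}

\begin{document}

\title{On the Exact Sum Capacity of the Gaussian Interference Channel at High and Finite SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the symmetric two-user Gaussian interference channel with power $P$ and cross gain $0<g\le1$, and let $T=1+P+g^2P$. Nam showed that $R^*=\frac12\log(T/g)$ is within $0.104$ bit of the sum capacity under moderate interference, and that it is the high-SNR sum capacity at the two points $g^2=1/4$ and $g^2=1/2$. We obtain exact results on two intervals. If $g(1+g)^2\ge1$, that is, $g^2\ge0.2167\cdots$, then $R^*$ is an upper bound at every power and the sum capacity is $R^*-O(1/P)$. If $g^2\le1/32$ and $T\ge g^{-6}$, then the sum capacity equals $\frac12\log\big(T(1+g^2)^2/(4g^2)\big)$ with no error term. Hence Han--Kobayashi rate splitting with Gaussian codebooks is optimal there at finite SNR, and we show that it remains so on an open set of asymmetric channels. Between the two intervals we reduce the largest high-SNR gap from $0.098$ to $0.085$ bit, but the exact value remains open. The converses alternately give and withdraw side information, and they use the concavity of mutual information in the matrix SNR and Costa's concavity of entropy power.
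\end{abstract}

\section{Introduction}

The capacity of the two-user Gaussian interference channel (GIC) is known when interference is strong \cite{Han81,Sat81}. When both cross gains are smaller than the direct gains, even the sum capacity is unknown in general. The standard inner bound is due to Han and Kobayashi (HK) \cite{Han81,Cho08}. Its Gaussian sum rate for the symmetric channel was studied by Sason \cite{Sas04}, by Mehanna, Marcos, and Jindal \cite{Meh10}, and by Costa and Nair \cite{Cos12}. With power $P$ and cross gain $g\in(0,1]$, two rates emerge from this work at high signal-to-noise ratio (SNR):
\begin{equation}\label{eq:rates}
R^*=\frac12\log\frac{1+P+g^2P}{g},\qquad
R^\dagger=\frac12\log\frac{(1+P+g^2P)(1+g^2)^2}{4g^2}.
\end{equation}
The first is approached when only one user at a time sends a private message. The second is attained when both users split their power in the same way. For $g<1$, we have $R^\dagger>R^*$ exactly when $g^2<0.0873\cdots$.

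On the converse side, the bounds of Kramer \cite{Kra04} were followed by the one-bit approximation of Etkin, Tse, and Wang \cite{Etk08}. Refinements of their genie gave the sum capacity in the noisy interference regime, where treating interference as noise is optimal \cite{Mot09,Sha09,Ann09}. Polyanskiy and Wu \cite{Pol16} settled the corner points. Later developments include the auxiliary-receiver bounds of Gohari and Nair \cite{Goh22} and explicit noisy-interference criteria for finite alphabets \cite{Qu26}. Liu \cite{Liu22} showed that Gaussian inputs can fail to maximize closely related entropy functionals, so their optimality cannot be taken for granted. A recent preprint \cite{Cio26} announces a general Gaussian-signaling construction of multiuser capacity regions; we have not verified it and do not use it.

The closest earlier work is that of Nam \cite{Nam15}. He proved that $R^*$ is within $0.104$ bit of the sum capacity $\Cs$ for $\max(0.086,P^{-1/3})<g^2\le1$, and that the high-SNR gap between the upper and lower bounds is at most $0.098$ bit for every $g$. His bounds meet at $g^2=1/4$ and $g^2=1/2$, and he asked whether $R^*$ is the high-SNR sum capacity for every nonzero gain. For small gains the achievability of $R^\dagger$ rules this out. The natural conjecture is therefore
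\begin{equation}\label{eq:conj}
\Cs=\max(R^*,R^\dagger)+o(1)\quad\text{as }P\to\infty,\text{ for every }g\in(0,1].
\end{equation}

We prove \eqref{eq:conj} on two intervals, in a stronger form on each. Let $g_0=0.4655\cdots$ be the positive root of $g(1+g)^2=1$.
\begin{itemize}
\item For $g_0\le g\le1$, we have $\Cs\le R^*$ at every power, and $\Cs=R^*-O(1/P)$.
\item For $g^2\le1/32$, we have $\Cs\le R^\dagger$ at every power, with equality whenever $1+P+g^2P\ge g^{-6}$. The last condition holds in particular when $g^2\ge P^{-1/3}$.
\end{itemize}
The second result extends to an open set of asymmetric channels. To our knowledge, it is the first exact sum capacity at finite SNR for a GIC with two weak cross links outside the noisy interference regime. For $1/32<g^2<g_0^2$ we do not prove \eqref{eq:conj}; there we bound the gap by $0.085$ bit.

Section \ref{sec:model} fixes the model and recalls the achievable rates. Section \ref{sec:tools} develops the bounding tools, and Section \ref{sec:bounds} derives the upper bounds from them. Sections \ref{sec:finite} and \ref{sec:high} give the capacity results at finite and high SNR. Section \ref{sec:con} discusses what is left open.

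\emph{Notation:} Logarithms are natural, except that numerical gaps are quoted in bits. The letters $Z,Z',Z''$ denote standard Gaussian vectors in $\mathbb R^n$, independent of each other and of the inputs. For a random vector $X$ in $\mathbb R^n$ with finite second moment, let
\[
F_X(t)=\frac1n h(X+\sqrt t\,Z)-\frac12\log(2\pi e),\qquad
I_X(s)=\frac1n I(X;\sqrt s\,X+Z).
\]
Then $I_X(0)=0$, and for $c\ne0$ and $t>0$,
\begin{equation}\label{eq:FI}
F_{cX}(t)=I_X(c^2/t)+\tfrac12\log t.
\end{equation}
In formulas involving both $i$ and $j$, the pair $(i,j)$ is $(1,2)$ or $(2,1)$.

\section{Two-User Gaussian Interference Channel}\label{sec:model}

Over a block of length $n$, the symmetric real GIC is
\[
Y_1=X_1+gX_2+Z_1,\qquad Y_2=gX_1+X_2+Z_2,
\]
where $Z_1,Z_2$ are standard Gaussian vectors. The inputs encode independent uniform messages and satisfy $\|X_i\|^2\le nP$. The sum capacity $\Cs$ is the supremum of $R_1+R_2$ over rate pairs achievable with vanishing error probability. The sign of $g$ is immaterial, so we take $0<g\le1$. Throughout,
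\[
a=g^2,\qquad T=1+(1+a)P.
\]

We use the HK region in the form of \cite{Cho08}. Let $U_i$ be the common part of $X_i$, let $Q$ be the time-sharing variable, and define the single-letter quantities
\begin{align*}
\mathsf A_i&=I(X_i;Y_i|U_1,U_2,Q),&\mathsf D_i&=I(X_i;Y_i|U_j,Q),\\
\mathsf E_i&=I(X_i,U_j;Y_i|U_i,Q),&\mathsf G_i&=I(X_i,U_j;Y_i|Q).
\end{align*}
A rate pair is achievable if, for both choices of $(i,j)$,
\begin{equation}\label{eq:HK}
R_i\le\mathsf D_i,\quad
R_1+R_2\le\min(\mathsf G_i+\mathsf A_j,\ \mathsf E_1+\mathsf E_2),\quad
2R_i+R_j\le\mathsf G_i+\mathsf A_i+\mathsf E_j.
\end{equation}
The next lemma is known \cite{Meh10,Nam15}. We include the short calculation.

\begin{lem}\label{lem:HK}
If $a<1$ and $T\ge a^{-3}$, then $\Cs\ge R^\dagger$. For every fixed $g\in(0,1]$, we have $\Cs\ge R^*-O(1/P)$.
\end{lem}

\begin{IEEEproof}
Use Gaussian superposition with private powers $p_1,p_2\le P$, and put $r_i=1+ap_j$. Then $\mathsf A_i,\mathsf D_i,\mathsf E_i,\mathsf G_i$ equal $\frac12\log(x/r_i)$ with $x=r_i+p_i$, $r_i+P$, $1+p_i+aP$, and $T$, respectively. Let $Q$ exchange $p_1$ and $p_2$ half of the time, so that the four quantities no longer depend on $i$. Since $1+P+ap_i\ge1+p_i+aP$, we have $\mathsf D\ge\mathsf E$. Taking $R_1=R_2$ in \eqref{eq:HK} shows that the sum rate $\min(\mathsf G+\mathsf A,2\mathsf E)$ is achievable.

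For the first claim take
\begin{equation}\label{eq:p}
p_1=p_2=p:=\frac{1-a}{a(1+a)}.
\end{equation}
Then $r_i=2/(1+a)$ and $r_i+p=1/a\le T$, so $p\le P$ and $\mathsf G+\mathsf A=R^\dagger$. The inequality $2\mathsf E\ge\mathsf G+\mathsf A$ reads $a(1+p+aP)^2\ge T$. It is equivalent to $(a^3T-1)(T-1/a)\ge0$, which holds.

For the second claim take $p_1=a^2P/3$ and $p_2=0$. For large $P$ we have $(1+aP)^2\ge T(1+p_1)$, which implies $2\mathsf E\ge\mathsf G+\mathsf A$. Finally,
\[
\mathsf G+\mathsf A=R^*+\frac14\log\frac{a+ap_1}{1+ap_1}=R^*-O(1/P).
\]
\end{IEEEproof}

\section{Upper-Bounding Approaches}\label{sec:tools}

\subsection{Removing the Power Constraint}

For independent bounded random vectors $X_1,X_2$ in $\mathbb R^n$, write $I_i=I_{X_i}$ and define
\begin{equation}\label{eq:Psi}
\Psi(X_1,X_2)=\frac1n\big[I(X_1;Y_1)+I(X_2;Y_2)\big]-I_1(a)-I_2(a).
\end{equation}

\begin{lem}\label{lem:red}
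If $\Psi(X_1,X_2)\le\log c$ for all $n$ and all such $X_1,X_2$, then $\Cs\le\frac12\log(cT)$ for every $P$.
\end{lem}

\begin{IEEEproof}
Fano's inequality gives $R_i\le\frac1nI(X_i;Y_i)+o(1)$. The maximum-entropy bound on $h(Y_i)$ gives
\begin{equation}\label{eq:maxent}
\frac1nI(X_i;Y_i)=\frac1n\big[h(Y_i)-h(gX_j+Z_i)\big]\le\frac12\log T-I_j(a).
\end{equation}
For each user, add Fano's bound to the bound that results from \eqref{eq:maxent}. This yields $2(R_1+R_2)\le\log T+\Psi+o(1)$.
\end{IEEEproof}

This averaging of two bounds for each user also underlies the time sharing on genie signals in \cite{Nam15}. Our task is to bound $\Psi$. In the rest of this section, $A$ and $B$ are independent bounded random vectors in $\mathbb R^n$. They will represent the intended and the interfering signal at one receiver.

\subsection{Giving and Withdrawing Side Information}

For $s,k\ge0$ and $v>0$, put
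\[
Y_{k,v}=kA+B+\sqrt v\,Z,\qquad S_s=\sqrt s\,A+Z',\qquad
K(s,k,v)=\frac1nI(A;Y_{k,v}\,|\,S_s).
\]
We want to bound $K(0,1,1)=\frac1nI(A;A+B+Z)$. Since $K(s,0,v)=0$, it is enough to move from the state $(0,1,1)$ to a state with $k=0$ and record the cost of each step. One kind of step relies on the following published result.

\begin{lem}[Concavity in the matrix SNR \cite{Lam09,Ree18}]\label{lem:conc}
Let $X$ be a bounded random vector and let $N$ be an independent standard Gaussian vector. Then $I(X;HX+N)$ depends on $H$ only through $M=H^{\mathsf T}H$, and it is a concave function of $M$ on the positive semidefinite cone.
\end{lem}

The reason is that its second derivative in a symmetric direction $\Delta$ equals $-\frac12\mathbb E\|\Gamma^{1/2}\Delta\Gamma^{1/2}\|_{\mathrm F}^2$, where $\Gamma$ is the posterior covariance of $X$; see also \cite{Pay09}. We apply the lemma in a direction $\Delta$ that is indefinite.

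\begin{lem}\label{lem:steps}
In each of the following cases, $K(s,k,v)\le K(s',k',v')+\delta$.
\begin{enumerate}
\item[(a)] $s'\ge s$, $v'\le v$, $(k-k')^2\le(s'-s)(v-v')$, and $\delta=I_A(s')-I_A(s)$.
\item[(b)] $s'\le s$, $v'\ge v$, $(k-k')^2\le(s-s')(v'-v)$, and $\delta=F_B(v')-F_B(v)$.
\item[(c)] $v'=v$, $k'\le k$, $s'+k'^2/v=s+k^2/v$, and $\delta=I_A(s')-I_A(s)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
See Appendix \ref{app:steps}.
\end{IEEEproof}

Step (a) is the correlated-noise genie of \cite{Mot09,Sha09,Ann09}. Step (b) withdraws part of the side information. One step (a) followed by a complete withdrawal is a familiar genie argument, and it already gives one of the bounds in \cite{Nam15}. Our improvements come from step (c) and from partial withdrawal.

\subsection{A Bound That Is Tight for Gaussian Inputs}

Given a reference variance $p>0$, define
\[
\varphi_{X,p}(\xi)=F_X(1/\xi-p)+\tfrac12\log\xi,\qquad 0<\xi<1/p.
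\]
This function is smooth, and it vanishes when $X$ is i.i.d.\ $\mathcal N(0,p)$. It satisfies
\begin{equation}\label{eq:scale}
\varphi_{cX,c^2p}(\xi)=\varphi_{X,p}(c^2\xi).
\end{equation}

\begin{lem}\label{lem:phi}
The function $\varphi_{X,p}$ is concave.
\end{lem}

\begin{IEEEproof}
Costa's theorem \cite{Cos85} states that $N(t)=e^{2F_X(t)}$ is concave in $t>0$. Hence $e^{2\varphi_{X,p}(\xi)}=\xi N(1/\xi-p)$ is concave, being the perspective of a concave function. The logarithm of a positive concave function is concave.
\end{IEEEproof}

\begin{lem}\label{lem:tight}
Let $p>0$, $0<q\le1$, $r=1+q$, and $V=p+r$, and suppose that $V>16$. With $\varphi_A=\varphi_{A,p}$ and $\varphi_B=\varphi_{B,q}$,
\begin{align}
\frac1nI(A;A+B+Z)\le{}&\frac12\log\frac Vr
+2\varphi_A\Big(\frac{V-8}{V^2}\Big)-\varphi_A\Big(\frac{V-16}{V^2}\Big)\nonumber\\
&+\varphi_B\Big(\frac12\Big)-\frac14\varphi_B'\Big(\frac12\Big)
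-\varphi_B\Big(\frac1r+\frac14-\frac1V\Big).\label{eq:tight}
\end{align}
\end{lem}

\begin{IEEEproof}
See Appendix \ref{app:tight}.
\end{IEEEproof}

The two sides of \eqref{eq:tight} agree for i.i.d.\ Gaussian $A$ and $B$ of variances $p$ and $q$. This property is what allows an exact result at finite SNR.

\section{New Upper Bounds on the Sum Capacity}\label{sec:bounds}

We apply Section \ref{sec:tools} at receiver 1 with $A=X_1$ and $B=gX_2$, and symmetrically at receiver 2. By \eqref{eq:FI}, a step (b) from $v$ to $v'$ at receiver 1 costs
\[
I_2(a/v')-I_2(a/v)+\tfrac12\log(v'/v).
\]
We choose chains for which all terms depending on the inputs cancel in \eqref{eq:Psi}.

\begin{thm}\label{thm:star}
If $g_0\le g\le1$, then $\Psi\le\log(1/g)$. Consequently $\Cs\le R^*$ for every $P$.
\end{thm}

\begin{IEEEproof}
First let $1/2\le g\le1$, and use the chain
\[
(0,1,1)\step a(1-g,\,g,\,g)\step c\big(g,\sqrt{g(1-g)},\,g\big)\step b(0,0,1).
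\]
The quadratic conditions in (a) and (b) hold with equality. In step (c), $s+k^2/v=1$ at both ends, and $k'\le k$ because $g\ge1/2$. Adding the costs gives
\[
\frac1nI(X_1;Y_1)\le I_1(g)+I_2(a)-I_2(g)+\frac12\log\frac1g.
\]
Add the same inequality with the users exchanged. The terms $I_i(g)$ cancel, and $\Psi\le\log(1/g)$.

Now let $g_0\le g\le1/2$. Put
\[
v=g(1+g)<1,\qquad s_1=\frac g{1+g}=\frac av,\qquad s_2=\frac{g^2}{1+g}=\frac a{1+g},
\]
and use the chain
\[
(0,1,1)\step a(1-v,\,v,\,v)\step c(s_1,\sqrt g,\,v)\step b(s_2,\,g^{3/2},\,1+g)\step c(a,\,0,\,1+g).
\]
The condition in (a) holds with equality. In the second step, $s+k^2/v=1$ at both ends, and the requirement $\sqrt g\le v$ is exactly $g(1+g)^2\ge1$. In the third step, both sides of the quadratic condition equal $g(1-g)^2$. In the last step, $s_2+g^3/(1+g)=a$. Therefore
\[
\frac1nI(X_1;Y_1)\le I_1(s_1)-I_1(s_2)+I_1(a)+I_2(s_2)-I_2(s_1)+\frac12\log\frac1g.
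\]
Adding the symmetric inequality again gives $\Psi\le\log(1/g)$. Lemma \ref{lem:red} completes the proof.
\end{IEEEproof}

For small gains, exact cancellation is replaced by a convexity argument.

\begin{thm}\label{thm:dagger}
If $0<g^2\le1/32$, then $\Psi\le\log\frac{(1+a)^2}{4a}$. Consequently $\Cs\le R^\dagger$ for every $P$.
\end{thm}

\begin{IEEEproof}
Take $p$ as in \eqref{eq:p} and $q=ap$. Then $q<1$, $r=2/(1+a)$, and $V=1/a>16$. Let $\varphi_i=\varphi_{gX_i,q}$. By \eqref{eq:scale} and \eqref{eq:FI},
\[
\varphi_{X_i,p}(\xi/V)=\varphi_i(\xi),\qquad I_i(a)=\varphi_i(1/r)+\tfrac12\log r.
\]
Applying Lemma \ref{lem:tight} at both receivers gives
\[
\Psi\le\log\frac V{r^2}+\Lambda(\varphi_1)+\Lambda(\varphi_2),
\]
where $V/r^2=(1+a)^2/(4a)$ and
\[
\Lambda(\varphi)=2\varphi(1-8a)-\varphi(1-16a)+\varphi\big(\tfrac12\big)-\tfrac14\varphi'\big(\tfrac12\big)
-\varphi\big(\tfrac34-\tfrac a2\big)-\varphi\big(\tfrac12+\tfrac a2\big).
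\]
By Lemma \ref{lem:phi}, it suffices to show that $\Lambda(\varphi)\le0$ for concave $\varphi$. Put
\begin{equation}\label{eq:f}
f(x)=\varphi\big(\tfrac12\big)+x\varphi'\big(\tfrac12\big)-\varphi\big(\tfrac12+x\big).
\end{equation}
This function is convex and nonnegative, and $f(0)=0$. Direct substitution shows that $\Lambda$ vanishes on affine functions. Hence
\[
\Lambda(\varphi)=f(x_1)+f(x_2)+f(x_3)-2f(x_*),
\]
where
\[
x_*=\tfrac12-8a,\qquad x_1=\tfrac12-16a,\qquad x_2=\tfrac14-\tfrac a2,\qquad x_3=\tfrac a2.
\]
Since $a\le1/32$, the points $x_1,x_2,x_3$ lie in $[0,x_*]$, where convexity gives $f(x)\le(x/x_*)f(x_*)$. Moreover, $x_1+x_2+x_3=2x_*-\frac14$. Thus $\Lambda(\varphi)\le-f(x_*)/(4x_*)\le0$.
\end{IEEEproof}

The last bound is for the gains between the two intervals. The function
\[
L(\alpha)=2\sqrt{\alpha-1}+\alpha-1/\alpha
\]
increases from $0$ to $\infty$ on $[1,\infty)$. Let $\alpha(g)$ be the solution of $L(\alpha)=1/g$.

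\begin{thm}\label{thm:mid}
For every $0<g\le1$ and every $P$,
\[
\Cs\le\frac12\log T+\frac12\log\min\Big(\alpha(g)^2,\ 1+\frac1{4g^2}\Big).
\]
\end{thm}

\begin{IEEEproof}
Write $\alpha=\alpha(g)$ and $w=\sqrt{\alpha-1}$, so that $1-2gw=g(\alpha-1/\alpha)$. Every equality condition of Lemma \ref{lem:steps} is met along the chain
\[
(0,1,1)\step a(a\alpha,\,1-gw,\,1/\alpha)\step b(a/\alpha,\,gw,\,\alpha)\step c(a,\,0,\,\alpha).
\]
Its cost is
\[
I_1(a\alpha)-I_1(a/\alpha)+I_1(a)+I_2(a/\alpha)-I_2(a\alpha)+\log\alpha.
\]
Adding the symmetric bound gives $\Psi\le2\log\alpha$.

The second term of the minimum is due to Nam \cite{Nam15}. With $s=a+1/4$, it follows from the chain
\[
(0,1,1)\step a(s,\,1/2,\,a/s)\step b(0,0,1),
\]
whose cost is $I_1(s)+I_2(a)-I_2(s)+\frac12\log(s/a)$. This gives $\Psi\le\log(s/a)$.
\end{IEEEproof}

\section{Exact Sum Capacity at Finite SNR}\label{sec:finite}

\begin{thm}\label{thm:exact}
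If $0<g^2\le1/32$ and $1+P+g^2P\ge g^{-6}$, then
\[
\Cs=\frac12\log\frac{(1+P+g^2P)(1+g^2)^2}{4g^2}.
\]
This rate is achieved by the HK scheme with Gaussian codebooks, no time sharing, and private power $(1-g^2)/(g^2+g^4)$ at each transmitter.
\end{thm}

\begin{IEEEproof}
Combine Theorem \ref{thm:dagger} with Lemma \ref{lem:HK}.
\end{IEEEproof}

The result does not depend on exact symmetry. Consider the channel $Y_i=X_i+g_iX_j+Z_i$ with powers $P_1,P_2$. For private powers $p_1,p_2$, put
\[
a_i=g_i^2,\qquad T_i=1+P_i+a_iP_j,\qquad r_i=1+a_ip_j,\qquad V_i=p_i+r_i.
\]
We choose $p_1,p_2$ and weights $\lambda_1,\lambda_2$ with $\lambda_1+\lambda_2=1$ so that
\begin{equation}\label{eq:system}
\frac{\lambda_i}{V_i}+\frac{\lambda_ja_j}{V_j}=\frac{a_j}{r_j}\quad(i=1,2),\qquad
\frac{V_1}{V_2}=\frac{T_1}{T_2}.
\end{equation}
For the symmetric channel, \eqref{eq:p} and $\lambda_1=\lambda_2=1/2$ solve this system.

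\begin{thm}\label{thm:asym}
Let $0<g^2<1/32$ and $1+P+g^2P>g^{-6}$. For all $(g_1,g_2,P_1,P_2)$ in a neighborhood of $(g,g,P,P)$, the system \eqref{eq:system} has a unique solution near the symmetric one, and
\begin{equation}\label{eq:asym}
\Cs=\frac12\log\frac{T_1V_2}{r_1r_2}.
\end{equation}
This rate is achieved by the Gaussian HK scheme with private powers $p_1,p_2$.
\end{thm}

\begin{IEEEproof}
Linearize \eqref{eq:system} in $(p_1,p_2,\lambda_1)$ at the symmetric point. The last equation forces $dp_1=dp_2$. The difference of the first two equations then forces $d\lambda_1=0$. The first equation becomes $-\frac14a^2(1+a)^2\,dp_1=0$. The Jacobian is therefore invertible, and the implicit function theorem gives a solution that depends continuously on the channel.

For achievability, the two quantities $\mathsf G_i+\mathsf A_j=\frac12\log\frac{T_iV_j}{r_1r_2}$ both equal \eqref{eq:asym}. Give half of this sum rate to each user. At the symmetric point, the proof of Lemma \ref{lem:HK} shows that $p_i<P_i$ and that all other inequalities in \eqref{eq:HK} are strict. They remain so nearby.

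For the converse, weight the two bounds in the proof of Lemma \ref{lem:red} to obtain
\[
R_1+R_2\le\sum_{i=1}^2\Big\{\frac{\lambda_i}nI(X_i;Y_i)+\lambda_j\Big[\frac12\log T_i-I_j(a_i)\Big]\Big\}+o(1).
\]
Apply Lemma \ref{lem:tight} at receiver $i$ with $(p,q)=(p_i,a_ip_j)$. Its hypotheses hold near the symmetric point. With $\varphi_i=\varphi_{g_jX_i,a_jp_i}$ and $\kappa_i=1/(a_jV_i)$, we get
\[
R_1+R_2\le\sum_{i=1}^2\Big\{\frac{\lambda_i}2\log\frac{V_iT_j}{r_1r_2}+\Lambda_i(\varphi_i)\Big\}+o(1),
\]
where
\begin{align*}
\Lambda_i(\varphi)={}&\lambda_i\Big[2\varphi\Big(\kappa_i-\frac{8\kappa_i}{V_i}\Big)-\varphi\Big(\kappa_i-\frac{16\kappa_i}{V_i}\Big)-\varphi\Big(\frac1{r_j}\Big)\Big]\\
&+\lambda_j\Big[\varphi\Big(\frac12\Big)-\frac14\varphi'\Big(\frac12\Big)-\varphi\Big(\frac1{r_j}+\frac14-\frac1{V_j}\Big)\Big].
\end{align*}
The logarithmic terms add up to \eqref{eq:asym}. The functional $\Lambda_i$ vanishes on constants. Its value on $\varphi(\xi)=\xi$ is $\lambda_i\kappa_i+\lambda_j/V_j-1/r_j$, which is zero by \eqref{eq:system}. With $f$ as in \eqref{eq:f}, it follows that
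\[
\Lambda_i(\varphi)=\lambda_i\big[f(x_1)+f(x_3)-2f(x_*)\big]+\lambda_jf(x_2).
\]
Here $x_*,x_1,x_2,x_3$ depend continuously on the channel, and at the symmetric point they take the values in the proof of Theorem \ref{thm:dagger}. Since $a<1/32$, at that point
\[
0<x_1,x_2,x_3<x_*,\qquad\lambda_i(x_1+x_3)+\lambda_jx_2<2\lambda_ix_*.
\]
These strict inequalities persist in a neighborhood. The same convexity argument then gives $\Lambda_i(\varphi_i)\le0$.
\end{IEEEproof}

\section{High-SNR Capacity Characterization}\label{sec:high}

We return to the symmetric channel and collect the consequences for fixed $g$.

\begin{thm}\label{thm:high}
Fix $0<g\le1$ and let $P\to\infty$. Then
\[
\Cs=\begin{cases}
R^*-O(1/P),& g_0\le g\le1,\\
R^\dagger\ \text{ for all sufficiently large }P,& 0<g^2\le1/32.
\end{cases}
\]
For every $g\in(0,1]$,
\begin{equation}\label{eq:gap}
-O(1/P)\le\Cs-\max(R^*,R^\dagger)\le\frac12\log\frac98.
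\end{equation}
The upper bound in \eqref{eq:gap} holds at every $P$, and it is less than $0.085$ bit.
\end{thm}

\begin{IEEEproof}
The two exact statements and the lower bound in \eqref{eq:gap} follow from Lemma \ref{lem:HK} and Theorems \ref{thm:star} and \ref{thm:exact}. For the upper bound, Theorem \ref{thm:star} lets us assume $g<g_0$. Write $\alpha=\alpha(g)$ and $L=L(\alpha)=1/g$. By Theorem \ref{thm:mid}, it suffices to prove
\begin{equation}\label{eq:need}
\min\Big(\alpha^2,\ 1+\frac1{4a}\Big)\le\frac98\max\Big(L,\ \frac{(L+1/L)^2}4\Big).
\end{equation}
Expanding the square verifies the identity
\[
1-\frac{L(\alpha)}{\alpha^2}=d(\alpha)^2,\qquad d(\alpha)=\sqrt{1-1/\alpha}-\alpha^{-3/2}.
\]
The function $d$ is increasing and vanishes at $1+g_0$. Hence $L(1+g_0)=(1+g_0)^2=1/g_0$, and $\alpha>1+g_0$. We distinguish three cases.

If $\alpha\le1.95$, then $0\le d(\alpha)\le d(1.95)<0.331<1/3$. Thus $\alpha^2\le\frac98L$.

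If $1.95\le\alpha\le2.1$, consider $u(\alpha)=\frac3{4\sqrt2}(L+1/L)$. We have $L(1.95)=3.3865\cdots$ and $u(1.95)>1.952$. On this interval,
\[
u'(\alpha)=\frac3{4\sqrt2}\Big(1-\frac1{L^2}\Big)\Big(\frac1{\sqrt{\alpha-1}}+1+\frac1{\alpha^2}\Big)
>0.53\cdot0.91\cdot2.17>1.
\]
Hence $\alpha\le u(\alpha)$, which is $\alpha^2\le\frac98(L+1/L)^2/4$.

If $\alpha\ge2.1$, then $L>3.7$ and $a<0.075$. In this range $9a^2-14a+1>0$, which is equivalent to $1+\frac1{4a}<\frac98\frac{(1+a)^2}{4a}$. Since $(1+a)^2/(4a)=(L+1/L)^2/4$, this proves \eqref{eq:need}.
\end{IEEEproof}

\begin{rem}
The results also hold for the complex GIC with arbitrary phases of the cross gains, with all rates doubled. To see this, identify $\mathbb C^n$ with $\mathbb R^{2n}$. A phase acts as an orthogonal map and leaves $F_X$ and $I_X$ unchanged. Our converses treat each receiver separately and combine the resulting bounds only through these functions. The Gaussian HK rates do not depend on the phases either.
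\end{rem}

\section{Conclusion}\label{sec:con}

We have determined the high-SNR sum capacity of the symmetric GIC for $g^2\ge0.2167\cdots$, where it is $R^*$, and for $g^2\le1/32$, where it is $R^\dagger$. On the second interval the result is exact at every power satisfying $1+P+g^2P\ge g^{-6}$, and it extends to nearby asymmetric channels.

We have not proved the conjecture \eqref{eq:conj} for $1/32<g^2<g_0^2$. By Lemma \ref{lem:red}, it would follow from the inequality
\[
\Psi(X_1,X_2)\le\log\max\Big(\frac1g,\ \frac{(1+g^2)^2}{4g^2}\Big),
\]
which involves no power constraint. At the crossover $g^2=0.0873\cdots$, this bound is attained or approached by three Gaussian pairs, with variances $(p,p)$, $(\infty,0)$, and $(0,\infty)$, where $p$ is given by \eqref{eq:p}. A proof at that point must be tight for all three. Lemma \ref{lem:tight} is adapted to the first pair and the chains in Theorem \ref{thm:star} to the other two, so we expect that a further idea is needed.

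\appendices

\section{Proof of Lemma \ref{lem:steps}}\label{app:steps}

The chain rule and the independence of $A$ and $B$ give
\begin{align}
K(s,k,v)&=\frac1nI(A;Y_{k,v},S_s)-I_A(s),\label{eq:K1}\\
K(s,k,v)&=\frac1nh(Y_{k,v}|S_s)-\frac12\log(2\pi e)-F_B(v).\label{eq:K2}
\end{align}
We also use the following fact. Two observations of $A$ with independent noises and SNRs $s_1,s_2$ can be rotated into one observation with SNR $s_1+s_2$ and an independent noise vector. The pair may therefore be used in place of $S_{s_1+s_2}$. In (a) and (b), the case $s=s'$ forces $k=k'$ and follows by adding independent noise. We assume $s\ne s'$ in those two parts.

\emph{Part (a).} Replace $S_{s'}$ by $(S_s,\tilde S)$, where $\tilde S=\sqrt{s'-s}\,A+Z''$. Put $c=(k-k')/\sqrt{s'-s}$, so that $c^2\le v-v'$. Add independent Gaussian noise of variance $v-v'-c^2$ to $Y_{k',v'}+c\tilde S$. The result has the same joint law with $(A,S_s)$ as $Y_{k,v}$. By data processing,
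\[
I(A;Y_{k,v},S_s)\le I(A;Y_{k',v'},S_{s'}),
\]
and \eqref{eq:K1} gives the claim.

\emph{Part (b).} Replace $S_s$ by $(S_{s'},\tilde S)$, where $\tilde S=\sqrt{s-s'}\,A+Z''$. Put $c=(k-k')/\sqrt{s-s'}$, so that $v+c^2\le v'$. Then
\begin{align*}
h(Y_{k,v}|S_s)&=h(Y_{k,v}-c\tilde S\,|\,S_{s'},\tilde S)\le h(Y_{k,v}-c\tilde S\,|\,S_{s'})\\
&=h(Y_{k',v+c^2}|S_{s'})\le h(Y_{k',v'}|S_{s'}),
\end{align*}
and \eqref{eq:K2} gives the claim.

\emph{Part (c).} Put $x=s+k^2/v$. For $0\le\ell\le k$, let
\[
\psi(\ell)=I(A;Y_{\ell,v},S_{x-\ell^2/v})
=I(A,B;Y_{\ell,v},S_{x-\ell^2/v})-nI_B(1/v).
\]
As an observation of $(A,B)$, this pair has the matrix SNR
\[
\begin{pmatrix}x&\ell/v\\ \ell/v&1/v\end{pmatrix}\otimes\mathrm{Id}_n,
\]
which is affine in $\ell$. By Lemma \ref{lem:conc}, $\psi$ is concave. Since $A$ and $B$ are independent,
\[
\psi(\ell)\le I(A;Y_{\ell,v},S_{x-\ell^2/v}\,|\,B)=nI_A(x)=\psi(0).
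\]
A concave function on $[0,k]$ that is largest at $0$ is nonincreasing. Hence $\psi(k)\le\psi(k')$, and \eqref{eq:K1} gives the claim.

\section{Proof of Lemma \ref{lem:tight}}\label{app:tight}

We first bound the entropy added by a Gaussian noise shared by two independent vectors. The bound is a variant of Courtade's reverse entropy power inequality \cite{Cou16}.

\begin{lem}\label{lem:rank}
Let $A'=A+\sqrt\sigma Z'$ and $B'=B+\sqrt\tau Z''$ with $\sigma,\tau>0$, and let $G$ be an independent standard Gaussian vector. For real $w_1,w_2$,
\begin{align*}
\frac1nh(A'+w_1G,\,B'+w_2G)\le{}&\log(2\pi e)+F_A(\sigma)+F_B(\tau)\\
&+\frac12\log\big(1+2w_1^2F_A'(\sigma)+2w_2^2F_B'(\tau)\big).
\end{align*}
\end{lem}

\begin{IEEEproof}
Let $O=(A'+w_1G,B'+w_2G)$. Then
\[
h(O)=h(A')+h(B')+h(G)-h(G|O).
\]
Let $\rho_A,\rho_B$ be the score functions of $A',B'$. The score of the conditional density of $G$ given $O$, evaluated at $G$, is
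\[
-G-w_1\rho_A(A')-w_2\rho_B(B').
\]
The three terms are independent and centered. By de Bruijn's identity, the mean squared norm of this score is $nJ$, where $J=1+2w_1^2F_A'(\sigma)+2w_2^2F_B'(\tau)$.

Stam's isoperimetric inequality \cite{Sta59,Dem91} states that a density on $\mathbb R^n$ with Fisher information $\mathcal J$ has entropy at least $\frac n2\log(2\pi e\,n/\mathcal J)$. Apply it to each conditional density and use Jensen's inequality. This gives $h(G|O)\ge\frac n2\log(2\pi e/J)$, which proves the lemma.
\end{IEEEproof}

Now let $Y=A+B+Z$. Put $\beta=4/V<1/4$ and
\[
t_m=\frac V{1-m\beta}-p\qquad(m=1,2,4).
\]
Then $t_4>t_2>t_1=r+4/(1-\beta)>4\ge r^2$. We may therefore choose a Gaussian vector $N$ such that the coordinate pairs of $(N,Z)$ are i.i.d.\ and jointly Gaussian, with $N$ having variance $t_1$ and covariance $r$ with $Z$. We take $(N,Z)$ independent of $(A,B)$. Given $N$, the noise $Z$ has variance $v=1-r^2/t_1>0$. Let $N'$ be a further independent Gaussian vector with variance $t_4-t_1$ per coordinate. Define
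\[
S=A+N,\qquad S'=S+N',\qquad U=Y-(1-\beta)S.
\]
We give $S$ to the receiver and then weaken it to $S'$ in one term:
\begin{align}
I(A;Y)&\le I(A;S)+h(U|S)-h(B+Z|N)\nonumber\\
&\le I(A;S)+h(U|S')-h(B+Z|N)\nonumber\\
&=I(A;S)+h(S',\,U-\beta S')-h(S')-h(B+Z|N).\label{eq:chain}
\end{align}

The pair in the joint entropy is
\[
(S',\,U-\beta S')=(A,B)+(N+N',\ Z-N-\beta N').
\]
Using $\beta(t_4-t_1)=\frac4{1-4\beta}-\frac4{1-\beta}$, we find that its noise has the per-coordinate covariance
\[
\begin{pmatrix}t_4&-\frac4{1-4\beta}\\[1mm]-\frac4{1-4\beta}&4-q+\frac{4\beta}{1-4\beta}\end{pmatrix}
=\begin{pmatrix}t_2&0\\0&2-q\end{pmatrix}
+\begin{pmatrix}w_1^2&w_1w_2\\w_1w_2&w_2^2\end{pmatrix},
\]
where $w_1w_2<0$ and
\[
w_1^2=\frac8{(1-2\beta)(1-4\beta)},\qquad w_2^2=\frac{2(1-2\beta)}{1-4\beta}.
\]
Applying Lemma \ref{lem:rank} in \eqref{eq:chain} gives
\begin{equation}\label{eq:Fform}
\frac1nI(A;Y)\le F_A(t_1)+F_A(t_2)-F_A(t_4)+F_B(2-q)-F_B(v)+\frac12\log\frac J{t_1},
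\end{equation}
where $J=1+2w_1^2F_A'(t_2)+2w_2^2F_B'(2-q)$.

We convert \eqref{eq:Fform} to the functions $\varphi_A$ and $\varphi_B$. For $\xi=1/(p+t)$,
\[
F_A(t)=\varphi_A(\xi)+\tfrac12\log(p+t),\qquad 2F_A'(t)=\xi-2\xi^2\varphi_A'(\xi),
\]
and the same holds for $B$ with $q$ in place of $p$. Let $\xi_m=1/(p+t_m)=(1-m\beta)/V$. Substitution gives
\[
J=w_2^2\Big[1-\frac{2\beta}V\varphi_A'(\xi_2)-\frac12\varphi_B'\Big(\frac12\Big)\Big].
\]
Since $\log(1+x)\le x$,
\[
\frac12\log J\le\frac12\log w_2^2-\frac\beta V\varphi_A'(\xi_2)-\frac14\varphi_B'\Big(\frac12\Big).
\]
Next,
\[
\frac{(p+t_2)w_2^2}{p+t_4}=2,\qquad t_1(q+v)=r(t_1-r)=\frac{4r}{1-\beta},\qquad
\frac1{q+v}=\frac1r+\frac14-\frac1V.
\]
The constant terms in \eqref{eq:Fform} therefore add up to
\[
\frac12\log\frac{2(p+t_1)(p+t_2)w_2^2}{t_1(q+v)(p+t_4)}=\frac12\log\frac Vr,
\]
and we obtain
\begin{align*}
\frac1nI(A;Y)\le{}&\frac12\log\frac Vr+\varphi_A(\xi_1)-\frac\beta V\varphi_A'(\xi_2)+\varphi_A(\xi_2)-\varphi_A(\xi_4)\\
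&+\varphi_B\Big(\frac12\Big)-\frac14\varphi_B'\Big(\frac12\Big)-\varphi_B\Big(\frac1r+\frac14-\frac1V\Big).
\end{align*}
Finally, $\xi_1=\xi_2+\beta/V$, so Lemma \ref{lem:phi} gives $\varphi_A(\xi_1)-\frac\beta V\varphi_A'(\xi_2)\le\varphi_A(\xi_2)$. Since $\xi_2=(V-8)/V^2$ and $\xi_4=(V-16)/V^2$, this proves \eqref{eq:tight}.

\end{document}
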